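\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}

\title{Ashtekar variables for Kaluza-Klein gravity\\ without cylindrical hypothesis or simplicity constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
General relativity on a Kaluza-Klein (KK) manifold of any dimension, with all modes retained, is written in terms of a real $SU(2)$ connection and the metric of the fibres. The Gauss law is the only constraint added to the ADM ones. Among non-Abelian formulations of this algebraic type, the KK structure is shown to be the unique minimal background. For 5D gravity coupled to a nowhere vanishing electric field, the background is removed altogether, and an $SU(2)\times U(1)$ formulation with one scalar is obtained.
\end{abstract}

\section{Introduction}
The real Ashtekar variables \cite{ash,bar} describe 4D gravity by a Poisson-commuting $SU(2)$ connection and its electric field. Lecian and Montani \cite{lm} asked whether such variables exist on the 5D KK manifold of their electro-weak (EW) model. Their candidates, built under the cylindrical hypothesis from the spatial spin connection, were not evolutionary variables, and the question was left open.

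Two kinds of answer have appeared since. Li, Li and Ma \cite{llm} impose a Killing vector and introduce $SU(2)$ variables for the reduced 4D theory, so that the massive modes are lost. Bodendorfer, Thiemann and Thurn \cite{btt} keep all modes in $D+1$ dimensions, with gauge group $SO(D+1)$ and additional simplicity constraints. In 5D this takes 40 canonical pairs, 10 Gauss constraints and 20 independent simplicity constraints. The latter are anomalous at the vertices of spin networks \cite{btt3} and need a separate treatment \cite{long}. These variables remain the basis of loop quantum gravity in higher dimensions \cite{rev,cosmo}, because a count of components \cite{pel,btt} confines pure Yang-Mills phase spaces with the Gauss law alone to $D=2,3$.

We will keep all modes and use no simplicity constraint (Theorem 1). In 5D we need 13 canonical pairs and 3 Gauss constraints. The count is evaded because the KK vector fields fit into the extra components of the $SU(2)$ electric field, while the fibre metric is kept as a separate variable. The price is that the direction of the fibres is fixed, whereas \cite{btt} needs no background. We will then show that a gauge field can supply this direction dynamically (Theorem 2), and that in vacuum no smaller background is possible in a precisely defined class (Theorem 3).

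The method combines the generating functional of the 3D spin connection \cite{hns} with a KK splitting that retains the dependence on all coordinates, as in \cite{dwn,mn}. In particular, Melosch and Nicolai \cite{mn} use a modified $SO(1,2)$ spin connection similar to ours, within a redundant set of variables for 11D supergravity.

\section{KK manifolds}
Let space-time be $\mathbb{R}\times\Sigma$, with $\Sigma$ closed, oriented and of dimension $D=3+n$, $n\geq1$.\footnote{Our conventions are the following:\\
- $a,b,c,d$ are world indices on $\Sigma$;\\
- $i,j,k,l,m=1,2,3$ are horizontal bein indices, $\alpha,\beta$ are the $n$ vertical ones, and $I,J,M$ cover both; repeated indices are summed;\\
- $(\eta\wedge\zeta)(X,Y)=\eta(X)\zeta(Y)-\eta(Y)\zeta(X)$;\\
- fields are smooth, integrals are over $\Sigma$, and $16\pi G_{\rm Newton}=1$;\\
- as in 4D, $SU(2)$ acts through $SO(3)$, and all maps $\Sigma\to SO(3)$ count as gauge transformations.}
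The ADM variables are the metric $q_{ab}$ and $P^{ab}=\sigma(K^{ab}-Kq^{ab})$, where $\sigma=\sqrt{\det q}$ and $K_{ab}$ is the extrinsic curvature. The constraints are
\begin{equation}\label{adm}
\mathcal{H}[\xi]=\int P^{ab}\mathcal{L}_\xi q_{ab},\qquad
\mathcal{C}=\sigma\,(K_{ab}K^{ab}-K^2-R).
\end{equation}
Since $\delta(\sigma^2q^{ab})=\sigma^2(q^{ab}q^{cd}-q^{ac}q^{bd})\delta q_{cd}$, the symplectic potential is
\begin{equation}\label{theta}
\Theta_{\rm ADM}=\int P^{ab}\delta q_{ab}=-\int\sigma^{-1}K_{ab}\,\delta(\sigma^2q^{ab}).
\end{equation}

By a \emph{KK structure} we mean a rank $n$ subbundle $V\subset T\Sigma$ such that $T\Sigma/V$ is trivial and oriented. Oriented 3-manifolds are parallelizable, so the vertical bundle of any fibration over one of them is an example. We do not require $V$ to be integrable, and we impose no condition on the metric.

Given $q$, choose orthonormal frames $e_i$ of $H=V^\perp$, positively oriented, and (locally) $e_\alpha$ of $V$. Let $\theta^I$ be the dual coframe, and set
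\begin{equation}\label{metric}
E^a_i=\sigma e^a_i,\qquad \Phi^{ab}=\sigma^2e^a_\alpha e^b_\alpha,\qquad\text{so that}\qquad
\sigma^2q^{ab}=E^a_iE^b_i+\Phi^{ab}.
\end{equation}
Conversely, call $(E,\Phi)$ \emph{admissible} if the vector densities $E_i$ project to a positive basis of $T\Sigma/V$, and $\Phi$ is a positive definite section of ${\rm Sym}^2V$ of weight two. These conditions are open. The sum in (\ref{metric}) is then positive definite. Equating its determinant to $\sigma^{2(D-1)}$ defines $\sigma$, and hence $q$. The vectors $E_i/\sigma$ form an orthonormal frame of $V^\perp$ for this metric. Thus, at each point, $(E,\Phi)\mapsto q$ is a principal $SO(3)$ bundle over the space of \emph{all} metrics, in agreement with
\begin{equation}
3D+\tfrac12n(n+1)-3=\tfrac12D(D+1).
\end{equation}

As momenta we take three one-forms $K^i_a$ and a section $p$ of ${\rm Sym}^2V^*$ of weight $-1$, with potential
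\begin{equation}\label{theta0}
\Theta_0=-\int\left(2K^i_a\,\delta E^a_i+p\cdot\delta\Phi\right).
\end{equation}
Put $K_{ij}=K^i(e_j)$, $K_{i\alpha}=K^i(e_\alpha)$ and $K_{\alpha\beta}=\sigma\,p(e_\alpha,e_\beta)$. Let $K_{ab}$ be the symmetric tensor with components $K_{(ij)}$, $K_{i\alpha}$, $K_{\alpha\beta}$.

Local rotations are generated by $K_{[ij]}$. Their orbits in the surface $K_{[ij]}=0$ correspond bijectively to pairs $(q_{ab},K_{ab})$. On this surface $K^i_a=K_{ab}e^b_i$, so inserting (\ref{metric}) in (\ref{theta}) gives $\Theta_{\rm ADM}=\Theta_0$. The symplectic reduction of (\ref{theta0}) by $K_{[ij]}=0$ is therefore the whole ADM phase space.

\section{Spin connections}
We need a connection that makes $E_i$ covariantly divergence-free and is also a functional gradient. Let $\nabla$ be the Levi-Civita connection of $q$, and write $\omega_{IJ}(X)=q(e_I,\nabla_Xe_J)$ and $[e_I,e_J]=C^M_{IJ}e_M$. The Koszul formula reads
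\begin{equation}\label{koszul}
\omega_{IJ}(e_M)=\tfrac12\left(C^I_{MJ}-C^J_{MI}+C^M_{IJ}\right).
\end{equation}
The mixed components are tensors under rotations of $e_i$ and of $e_\alpha$. We name them by
\begin{equation}
\omega_{i\beta}(e_\alpha)=u_{i\alpha\beta},\qquad
\omega_{\alpha j}(e_i)=s_{\alpha ij}+\tfrac12\epsilon_{ijk}B_{k\alpha},\qquad s_{\alpha ij}=s_{\alpha ji},
\end{equation}
with traces $h_i=u_{i\alpha\alpha}$ and $s_\alpha=s_{\alpha ii}$. Here $h_i$ is the mean curvature of $V$, and $B_{i\alpha}$ is the KK magnetic field. By (\ref{koszul}),
\begin{equation}\label{hB}
h_i=-C^\alpha_{\alpha i},\qquad B_{i\alpha}=\tfrac12\epsilon_{ijk}C^\alpha_{jk},\qquad
{\rm div}\,e_i=C^I_{Ii}=\omega_{ji}(e_j)-h_i .
\end{equation}
The connection induced on $H$ is $\omega^l=-\frac12\epsilon_{lij}\omega_{ij}$, with components
\begin{equation}\label{omega}
\omega^l(e_I)=-\tfrac12\epsilon_{lij}C^i_{Ij}-\tfrac14\epsilon_{lij}C^I_{ij}.
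\end{equation}
We correct it by a tensor, and so obtain another connection,
\begin{equation}\label{Gamma}
\Gamma^i=\omega^i+\tfrac12\epsilon_{ijk}\,\theta^jh_k+\tfrac12B_{i\alpha}\,\theta^\alpha .
\end{equation}
It satisfies $\epsilon_{ijk}\Gamma^j(e_k)=\omega_{ik}(e_k)+h_i=-{\rm div}\,e_i$, that is,
\begin{equation}\label{compat}
\partial_aE^a_i+\epsilon_{ijk}\Gamma^j_aE^a_k=0.
\end{equation}

To show that $\Gamma$ is a gradient, let $\bar E^i=\theta^i/\sigma$. These covectors are fixed by $\bar E^i(E_j)=\delta^i_j$ and $\bar E^i|_V=0$, so they do not depend on $\Phi$. Define
\begin{equation}\label{Psi}
\Psi[E,V]=\frac12\int\epsilon_{ijk}\,\bar E^i_a\,E^b_j\,\partial_bE^a_k=\frac14\int\sigma\,\epsilon_{ijk}C^i_{jk}.
\end{equation}
The two integrands agree in every chart, because derivatives of $\sigma$ are multiplied by $\epsilon_{ijk}\delta^i_k=0$.

For later use we vary $V$ as well as $E$. Write $\delta E_l=X^I_lE_I$, where $E_I=\sigma e_I$, and describe the variation of $V$ by $v_{i\alpha}=\theta^i(\delta e_\alpha)$. The defining conditions of $\bar E^i$ give
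\begin{equation}
\sigma\,\delta\bar E^i=-X^i_l\,\theta^l-v_{i\alpha}\,\theta^\alpha .
\end{equation}
By a partition of unity, we may suppose that the variation is supported in a chart in which the unvaried $\sigma$ equals one. Then
\begin{align}
\delta\Psi&=\int\left\{\tfrac14\epsilon_{ijk}\,\delta\bar E^i([e_j,e_k])+\tfrac12\epsilon_{ijk}\,\theta^i([X^I_je_I,e_k])\right\}\nonumber\\
&=\int\left\{-\tfrac14\epsilon_{ijk}C^l_{jk}X^i_l-\tfrac12B_{i\alpha}v_{i\alpha}
+\tfrac12\epsilon_{ijk}\left(X^I_jC^i_{Ik}+X^i_j\,{\rm div}\,e_k\right)\right\},
\end{align}
where the term $-e_k(X^i_j)$ has been integrated by parts.

The coefficient of $X^\alpha_l$ is $-\frac12\epsilon_{lij}C^i_{\alpha j}$, which equals $\Gamma^l(e_\alpha)$ by (\ref{hB})--(\ref{Gamma}). The coefficient of $X^m_l$ is
\begin{equation}\label{coef}
-\tfrac12\epsilon_{lij}C^i_{mj}-\tfrac14\epsilon_{mij}C^l_{ij}-\tfrac12\epsilon_{lmj}\left(C^k_{kj}-h_j\right).
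\end{equation}
Writing $C^m_{ij}=\epsilon_{ijk}Y_{mk}$, one finds
\[
2\epsilon_{lmj}C^k_{kj}=2(Y_{ml}-Y_{lm})=\epsilon_{lij}C^m_{ij}-\epsilon_{mij}C^l_{ij}.
\]
Hence (\ref{coef}) equals $\omega^l(e_m)+\frac12\epsilon_{lmj}h_j=\Gamma^l(e_m)$. We have proved that
\begin{equation}\label{grad}
\delta\Psi=\int\left(\Gamma^i_a\,\delta E^a_i-\tfrac12\sigma B_{i\alpha}v_{i\alpha}\right).
\end{equation}
In particular $\Gamma^i_a=\delta\Psi/\delta E^a_i$ at fixed $V$, and $\Gamma$ is independent of $\Phi$.

\section{Ashtekar formalism}
Fix $V$ and a real Immirzi parameter $\gamma\neq0$, and define
\begin{equation}\label{A}
A^i_a=\Gamma^i_a+\gamma K^i_a .
\end{equation}
This is an $SU(2)$ connection with components along all $D$ directions. It is arbitrary, because $K^i_a$ is. By (\ref{grad}),
\begin{equation}\label{can}
\Theta_0=\int\left(\frac2\gamma E^a_i\,\delta A^i_a+\Phi\cdot\delta p\right)
+\delta\left[\frac2\gamma\Psi-\int\left(\frac2\gamma A^i_aE^a_i+p\cdot\Phi\right)\right],
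\end{equation}
so the change of variables is canonical. By (\ref{compat}), the rotation constraint becomes a Gauss law,
\begin{equation}\label{gauss}
\mathcal{G}_i\equiv\partial_aE^a_i+\epsilon_{ijk}A^j_aE^a_k=\gamma\sigma\,\epsilon_{ijk}K_{jk}.
\end{equation}
We now express the constraints (\ref{adm}) on the surface $\mathcal{G}_i=0$.

\emph{Vector constraint.} $\mathcal{H}[\xi]$ is the value of $\Theta_0$ on any variation at fixed $V$ that induces $\delta q=\mathcal{L}_\xi q$. Let $v_{i\alpha}=\theta^i([\xi,e_\alpha])$. Then
\[
\mathcal{L}_\xi\Phi=\delta\Phi+v_{i\alpha}(E_i\otimes E_\alpha+E_\alpha\otimes E_i)
\]
with $\delta\Phi$ in ${\rm Sym}^2V$. By (\ref{metric}), this $\delta\Phi$ together with $\delta E_i=\mathcal{L}_\xi E_i+v_{i\alpha}E_\alpha$ is such a variation. Moreover, $\Psi$ is unchanged when $E$ and $V$ are dragged together, so (\ref{grad}) gives $\int\Gamma^i_a\mathcal{L}_\xi E^a_i=\frac12\int\sigma B_{i\alpha}v_{i\alpha}$. Extending $p$ by zero on $H$, we obtain
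\begin{equation}\label{vector}
\mathcal{H}[\xi]=\int\left[\frac2\gamma E^a_i\,\mathcal{L}_\xi A^i_a-p_{ab}\,\mathcal{L}_\xi\Phi^{ab}
+\sigma\left(\frac1\gamma B_{i\alpha}-2K_{i\alpha}\right)\theta^i([\xi,e_\alpha])\right].
\end{equation}
This holds for every $\xi$. If the flow of $\xi$ preserves $V$, the last term vanishes and (\ref{vector}) generates Lie derivatives.

\emph{Scalar constraint.} Let $\mathcal{D}$ denote the connections induced on $H$ and $V$. Their scalar curvatures are
\[
S_H=(d\omega_{ij}+\omega_{ik}\wedge\omega_{kj})(e_i,e_j)
\]
and the analogous vertical sum $S_V$. Let $\Omega_{IJ}=d\omega_{IJ}+\omega_{IM}\wedge\omega_{MJ}$, and abbreviate
\[
\tau_H=\omega_{\alpha j}(e_i)\,\omega_{\alpha i}(e_j)=s_{\alpha ij}s_{\alpha ij}-\tfrac12B_{i\alpha}B_{i\alpha},\qquad
\tau_V=u_{i\alpha\beta}u_{i\beta\alpha}.
\]
The three contributions to $R=\Omega_{IJ}(e_I,e_J)$ are
\begin{align*}
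\Omega_{ij}(e_i,e_j)&=S_H-s_\alpha s_\alpha+\tau_H,\\
\Omega_{\alpha\beta}(e_\alpha,e_\beta)&=S_V-h_ih_i+\tau_V,\\
\Omega_{i\alpha}(e_i,e_\alpha)&=\mathcal{D}_ih_i+\mathcal{D}_\alpha s_\alpha-\tau_H-\tau_V .
\end{align*}
The first two follow by splitting the sum over $M$. The third is Walczak's identity \cite{wal}. To check it, take frames with $\omega_{ij}=\omega_{\alpha\beta}=0$ at a given point. There the left-hand side is $e_i(h_i)+e_\alpha(s_\alpha)-\omega_{i\alpha}([e_i,e_\alpha])$, and $[e_i,e_\alpha]=\omega_{j\alpha}(e_i)e_j-\omega_{\beta i}(e_\alpha)e_\beta$. Adding the three, with the last counted twice,
\begin{equation}\label{R}
R=S_H+S_V+2\mathcal{D}_ih_i+2\mathcal{D}_\alpha s_\alpha-h_ih_i-s_\alpha s_\alpha-\tau_H-\tau_V .
\end{equation}

Next write $A^i=\omega^i+Z^i$. The components of $Z$ are $Z_{ij}=\frac12\epsilon_{ijk}h_k+\gamma K_{ij}$ and $Z_{i\alpha}=\frac12B_{i\alpha}+\gamma K_{i\alpha}$. For the curvature $F^k=dA^k+\frac12\epsilon_{klm}A^l\wedge A^m$ we get
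\begin{align}
\epsilon_{ijk}F^k(e_i,e_j)&=-S_H+2\epsilon_{ijk}\mathcal{D}_iZ_{kj}-2Z_{i\alpha}B_{i\alpha}+Z_{ii}Z_{jj}-Z_{ij}Z_{ji}\nonumber\\
&=-S_H-2\mathcal{D}_ih_i-B_{i\alpha}B_{i\alpha}-2\gamma K_{i\alpha}B_{i\alpha}+\tfrac12h_ih_i\nonumber\\
&\quad+\gamma^2(K_{ii}K_{jj}-K_{ij}K_{ij}).\label{F}
\end{align}
The term $Z_{i\alpha}B_{i\alpha}$ comes from the vertical part of $[e_i,e_j]$, and the second equality uses $K_{[ij]}=0$. The same combination $S_H+2\mathcal{D}_ih_i$ occurs in (\ref{R}) and (\ref{F}). Eliminating it gives
\begin{align}
\mathcal{C}=\frac1\sigma\epsilon_{ijk}E^a_iE^b_jF^k_{ab}
+\sigma\Big[&(1+\gamma^2)(K_{ij}K_{ij}-K_{ii}K_{jj})+2K_{i\alpha}(K_{i\alpha}+\gamma B_{i\alpha})\nonumber\\
&+K_{\alpha\beta}K_{\alpha\beta}-K_{\alpha\alpha}K_{\beta\beta}-2K_{ii}K_{\alpha\alpha}+\mathcal{U}\Big],\label{scalar}
\end{align}
where $K^i=(A^i-\Gamma^i)/\gamma$ and
\begin{equation}\label{U}
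\mathcal{U}=\tfrac12B_{i\alpha}B_{i\alpha}+\tfrac12h_ih_i+u_{i\alpha\beta}u_{i\beta\alpha}
+s_{\alpha ij}s_{\alpha ij}+s_\alpha s_\alpha-2\mathcal{D}_\alpha s_\alpha-S_V .
\end{equation}
For $n=0$ only the first two terms of (\ref{scalar}) survive, and they form Barbero's constraint \cite{bar}.

The functions (\ref{adm}) are gauge invariant. On $\mathcal{G}_i=0$ their brackets are therefore those of the reduced phase space, namely the ADM algebra. We have thus established the following.

\begin{theorem}
Let $\Sigma$ carry a KK structure, and let $\gamma$ be real and nonzero. Consider the phase space with canonical pairs $(A,E)$ and $(p,\Phi)$, where $(E,\Phi)$ is admissible and
\[
\{A^i_a(x),E^b_j(y)\}=\frac\gamma2\,\delta^i_j\delta^b_a\,\delta(x,y),\qquad\{A,A\}=\{E,E\}=0 .
\]
Its reduction by the $SU(2)$ Gauss law (\ref{gauss}) alone is the full ADM phase space of $(D+1)$-dimensional general relativity. The constraints (\ref{gauss}), (\ref{vector}), (\ref{scalar}) are first class and reduce to the ADM constraints.
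\end{theorem}

\section{Dimensional reduction}
In 5D let $V$ be spanned by $\partial_5$, and write
\[
q=g_{\mu\nu}dx^\mu dx^\nu+\phi^2(dx^5+\tilde B_\mu dx^\mu)^2,\qquad\mu,\nu=1,2,3,
\]
where every field may depend on $x^5$. If $e^\mu_i$ is a triad of $g$, then
\begin{equation}
E^\mu_i=\phi\sqrt{\det g}\;e^\mu_i,\qquad E^5_i=-\tilde B_\mu E^\mu_i,\qquad\Phi^{55}=\det g .
\end{equation}
The KK potential, which is the hyper-charge field of \cite{lm}, is thus stored in the fifth component of the $SU(2)$ electric field. Its gauge transformations $x^5\to x^5+\lambda(x^\mu)$ preserve $V$. The potential (\ref{U}) simplifies to
\begin{equation}
\mathcal{U}=\tfrac12B_{i5}B_{i5}+\tfrac32h_ih_i+s_{5ij}s_{5ij}+s_5^2-2e_5(s_5).
\end{equation}

If the cylindrical hypothesis is now imposed, $s_{5ij}$ vanishes and the integrand of (\ref{Psi}) becomes the 3D one for $E^\mu_i$. This is the densitized triad of the Einstein-frame metric $\phi g$. Hence $\Gamma^i_5=0$, and $\Gamma^i_\mu$ is the ordinary spin connection of $\phi g$. The zero-mode sector, treated in other variables in \cite{llm}, is recovered in this way.

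\section{Gauge fields}
The bundle $V$ need not be prescribed if a gauge field is present. Couple gravity to a Yang-Mills field $(a^r_a,\mathcal{E}^a_r)$ on a trivial bundle, with a compact connected group $G'$ of dimension $n$ ($r,t=1,\dots,n$). In 5D this is a Maxwell field.

Let $\mathcal{O}$ be the open part of phase space where the $\mathcal{E}_r$ are pointwise independent and their span $V$ has trivial quotient $T\Sigma/V$. It contains solutions of the constraints. An example is a flat torus with $a=0$, constant independent $\mathcal{E}_r$, and $K_{ab}$ a suitable constant multiple of $q_{ab}$.

On $\mathcal{O}$ we use this gauge-invariant, field-dependent $V$ in (\ref{metric}) and (\ref{A}), with $(E_i,\mathcal{E}_r)$ positively oriented. Write $\sigma e_\alpha=c^r_\alpha\mathcal{E}_r$, and define
\begin{equation}
\varphi^{rt}=c^r_\alpha c^t_\alpha,\qquad\pi_{rt}=\sigma^{-1}K_{ab}\,\mathcal{E}^a_r\mathcal{E}^b_t .
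\end{equation}
The $\varphi^{rt}$ are scalars, and $\Phi^{ab}=\varphi^{rt}\mathcal{E}^a_r\mathcal{E}^b_t$. Equation (\ref{theta}) becomes
\begin{equation}
\Theta_{\rm ADM}=-\int\left(2K^i_a\,\delta E^a_i+\pi_{rt}\,\delta\varphi^{rt}+2c^r_\alpha K_{ab}e^b_\alpha\,\delta\mathcal{E}^a_r\right).
\end{equation}
The second term of (\ref{grad}) now contributes, with $\sigma v_{i\alpha}=c^r_\alpha\theta^i(\delta\mathcal{E}_r)$. Both terms in $\delta\mathcal{E}$ are absorbed by the new connection
\begin{equation}\label{b}
b^r_a=a^r_a+c^r_\alpha\left(2K_{ab}e^b_\alpha-\frac1\gamma B_{i\alpha}\theta^i_a\right),
\end{equation}
which differs from $a$ by an $SU(2)$-invariant tensor in the adjoint representation of $G'$. Indeed, substituting $K^i=(A^i-\Gamma^i)/\gamma$ and using (\ref{grad}),
\begin{equation}\label{can2}
\Theta_{\rm ADM}+\int\mathcal{E}^a_r\,\delta a^r_a
=\int\left(\frac2\gamma E^a_i\,\delta A^i_a+\mathcal{E}^a_r\,\delta b^r_a+\varphi^{rt}\delta\pi_{rt}\right)+\delta\Lambda,
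\end{equation}
where
\[
\Lambda=\frac2\gamma\Psi-\int\left[\frac2\gamma A^i_aE^a_i+\pi_{rt}\varphi^{rt}+(b^r_a-a^r_a)\mathcal{E}^a_r\right].
\]

Conversely, take any $(A,E,b,\mathcal{E},\pi,\varphi)$ with $(E_i,\mathcal{E}_r)$ a positive frame, $\varphi$ positive definite and $\mathcal{G}_i=0$. Then (\ref{metric}) gives $q$, the fields $A$ and $\pi$ give $K_{ab}$, and (\ref{b}) gives $a$. The Gauss surface modulo rotations is therefore in bijection with $\mathcal{O}$, and by (\ref{can2}) the bijection is symplectic.

The construction commutes with $G'$ gauge transformations and with all orientation-preserving diffeomorphisms, and $\Lambda$ is invariant under both. Evaluating (\ref{can2}) on a $G'$ transformation shows that the Yang-Mills Gauss law becomes the standard one for $b$, with the scalars as source. Evaluating it on $\mathcal{L}_\xi$ gives the total vector constraint
\begin{equation}\label{vector2}
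\int\left(\frac2\gamma E^a_i\,\mathcal{L}_\xi A^i_a+\mathcal{E}^a_r\,\mathcal{L}_\xi b^r_a+\varphi^{rt}\mathcal{L}_\xi\pi_{rt}\right)
\end{equation}
for every $\xi$. Finally, (\ref{scalar}) is an identity valid for any $V$. The total scalar constraint is obtained by adding to it the Yang-Mills energy density, with $a$ taken from (\ref{b}). This proves the second result.

\begin{theorem}
On $\mathcal{O}$, Einstein-Yang-Mills theory with $\dim G'=D-3$ is equivalent to a theory on the phase space of an $SU(2)\times G'$ connection and $n(n+1)/2$ scalars, subject only to Gauss, vector and scalar constraints. No background structure enters, and all spatial diffeomorphisms are generated as Lie derivatives. In particular, this gives 5D Einstein-Maxwell theory an $SU(2)\times U(1)$ formulation with one neutral scalar.
\end{theorem}

Further minimally coupled bosonic fields add the same term to both sides of (\ref{can2}). The construction therefore covers the bosonic EW model coupled to 5D gravity, with $V$ along the hyper-charge electric field. The $SU(2)$ of $A$ is gravitational and is distinct from weak isospin. (In 4D, the Ashtekar and Maxwell connections were combined in \cite{gp}; there the Maxwell field does not enter the metric.)

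\section{Minimal backgrounds}
We return to vacuum and ask whether a smaller background could replace $V$. A background is a reduction of the frame bundle of $\Sigma$ to a closed subgroup $L\subset GL(D,\mathbb{R})$. It is specified by $d=D^2-\dim L$ functions.

An \emph{algebraic formulation} over this background consists of:
\begin{itemize}
\item a compact gauge group $G$, whose Lie algebra $\mathfrak{g}$ has dimension $N\geq1$;
\item a manifold $W$, with commuting actions of $L$ and $G$, in which any additional fields $w$ take their values;
\item a non-empty, $L\times G$-invariant, open set $U\subset(\mathbb{R}^D\otimes\mathfrak{g}^*)\times W$ of values of $(E,w)$, where $E$ transforms as a vector density;
\item a smooth $L$-equivariant map $Q$ from $U$ to the positive definite metrics, whose non-empty fibres are the $G$-orbits.
\end{itemize}
Openness of $U$ says that there is no simplicity constraint. The last condition says that the metric is exactly the gauge-invariant content of $(E,w)$ at a point. The usual Ashtekar variables are of this type, with $D=3$ and $d=0$. So are those of Theorem 1, with $d=3(D-3)$.

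\begin{theorem}
For $D\geq4$ every algebraic formulation has $d>0$. If $\mathfrak{g}$ is non-Abelian, then $d\geq3(D-3)$. In that case equality forces $\mathfrak{g}=\mathfrak{su}(2)$, and $L$ is an open subgroup of the stabilizer of a $(D-3)$-dimensional subspace.
\end{theorem}

\begin{proof}
Where $Q$ has maximal rank, its fibres have dimension at least $ND-D(D+1)/2$. They are $G$-orbits, so
\begin{equation}\label{count}
N(D-1)\leq\tfrac12D(D+1),
\end{equation}
which is the count of \cite{pel,btt} written as an inequality. For $D\geq4$ it implies $N<D$, and it allows $N\geq4$ only if $D\geq6$.

Since $U$ is open, we can choose $x=(E,w)\in U$ with $E:\mathfrak{g}\to\mathbb{R}^D$ injective. Let $\Pi$ be its image, $q=Q(x)$ and $L_q=L\cap O(q)$. An element $\ell\in L_q$ keeps $x$ in its fibre, so $\ell E=E\,{\rm Ad}(g)$ for some $g\in G$. Thus $\ell$ preserves $\Pi$ and $\Pi^\perp$, and acts on $\Pi$ through a group of dimension at most $N$. It follows that
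\begin{equation}\label{dimL}
\dim L=\dim L_q+\dim(L\cdot q)\leq N+\tfrac12(D-N)(D-N-1)+\tfrac12D(D+1),
\end{equation}
or
\begin{equation}
d\geq\tfrac12N(2D-N-3)=3(D-3)+\tfrac12(N-3)(2D-N-6).
\end{equation}
The middle expression is positive because $N<D$. A non-Abelian compact Lie algebra has $N\geq3$, with equality only for $\mathfrak{su}(2)$. If $N\geq4$, then $2D-N-6\geq D-5>0$. This proves the bound, and shows that equality requires $\mathfrak{g}=\mathfrak{su}(2)$.

Suppose that equality holds, so that (\ref{dimL}) is saturated. Then the Lie algebra $\mathfrak{l}$ of $L$ contains $\mathfrak{so}(\Pi)\oplus\mathfrak{so}(\Pi^\perp)$, and the orbit $L\cdot q$ is open. The latter means that every $q$-symmetric matrix is the symmetric part of an element of $\mathfrak{l}$.

Choose an element of $\mathfrak{l}$ whose symmetric part is the orthogonal projector $\varpi$ onto $\Pi$, and average it over $SO(\Pi)\times SO(\Pi^\perp)$. The average lies in $\mathfrak{l}$ and has the same symmetric part. It is block diagonal, because $SO(\Pi)$ fixes no nonzero vector of $\Pi$. Its antisymmetric part is therefore in $\mathfrak{l}$, and so $\varpi\in\mathfrak{l}$.

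Consequently $\mathfrak{l}$ splits into eigenspaces of ${\rm ad}\,\varpi$: a block-diagonal part and two off-diagonal parts. By the two properties above, the first is all of $\mathfrak{gl}(\Pi)\oplus\mathfrak{gl}(\Pi^\perp)$. Each off-diagonal block is irreducible under it and has dimension $3(D-3)=d$. Hence $\mathfrak{l}$ contains exactly one of them, and is the stabilizer algebra of either $\Pi$ or $\Pi^\perp$.

Assume that it stabilizes $\Pi$. For any $x'=(E',w')$ near $x$ we have $Q(x')=Q(\ell x)$ with $\ell$ in the identity component of $L$. Then $x'$ and $\ell x$ are gauge equivalent, so $E'$ has image $\ell\Pi=\Pi$. This contradicts the openness of $U$. Therefore $\mathfrak{l}$ is the stabilizer algebra of $\Pi^\perp$. This is its only proper nonzero invariant subspace, so all of $L$ preserves it.
\end{proof}

Up to discrete data such as orientations, the vertical bundle of KK theory is thus the unique minimal background for a non-Abelian algebraic formulation, and Theorem 1 realizes it. Theorem 3 does not cover formulations in which the metric depends on the connection or on derivatives of $E$.

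Our results are classical and bosonic, and they do not address the identification of weak isospin with contortion proposed in \cite{lm}. The natural next step is quantization. By (\ref{metric}), a hypersurface everywhere tangent to $V$, with conormal $\nu_a$, has area element $\sqrt{(\nu_aE^a_i)(\nu_bE^b_i)}$. This is the same function of the $SU(2)$ flux as in 4D, with no simplicity constraint to impose. The quantum versions of (\ref{scalar}) and, in vacuum, of the last term of (\ref{vector}) remain to be constructed.

\end{document}
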